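\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\MacD}{\mathfrak P}
\DeclareMathOperator{\Inv}{Inv}

\title[Calibrated representations of the elliptic Hall algebra]{Calibrated Representations of the Elliptic Hall Algebra and Extensions of Murnaghan-Type Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

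\begin{document}

\begin{abstract}
We classify the irreducible representations of the elliptic Hall algebra, and of all its shifts, on which the Macdonald elements act diagonalizably. They have simple spectrum, and their eigenbases are indexed by classes of dimer configurations under flips. No lowest weight or finiteness hypothesis is made, and the three parameters need only avoid roots of unity. We locate the Murnaghan-type representations $\widetilde W_\lambda$ of the positive elliptic Hall algebra in this family. We show that $\widetilde W_\lambda$ extends to the algebra of shift $s$ exactly when $s$ is at least the number of corners of $\lambda$, and that all of its Pieri coefficients are explicit non-zero products.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald functions diagonalize a commuting family $P_{0,\ell}$ inside the elliptic Hall algebra (EHA) $\cE$ of Burban and Schiffmann \cite{BS}, also known as quantum toroidal $\mathfrak{gl}_1$. Schiffmann and Vasserot \cite{SV} obtained the positive part $\cE^+$, with its action on symmetric functions, as a limit of spherical double affine Hecke algebras (DAHAs). A module on which the commuting family is diagonalizable carries an analogue of the Macdonald basis. We call such modules \emph{calibrated}; the word \emph{tame} is also used.

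Bechtloff Weising \cite{BW} used limits of vector-valued Macdonald polynomials to construct graded, cyclic, mutually non-isomorphic $\cE^+$-modules $\widetilde W_\lambda$, one for each partition $\lambda$. Each has an eigenbasis $\MacD_T$ with simple spectrum and a Pieri rule whose coefficients are sums over tableaux. That construction provides no lowering operators, and \cite{BW} leaves open how these modules relate to those of \cite{FFJMM,FJMM}.

Many other calibrated modules are known. They include the vector, Fock and MacMahon modules \cite{FFJMM,FJMM} and the subcrystal modules of shifted algebras \cite{GLY,NW}. Gonz\'alez, Gorsky and Simental \cite{GGS} give a partial classification of calibrated modules for the related double Dyck path algebra. The closest work to ours is that of Freitas and Mukhin \cite{FM}. For generic parameters, they classify the irreducible modules with simple spectrum over quantum toroidal $\mathfrak{gl}_n$ that are locally finite for every quantum affine $\mathfrak{sl}_2$. They treat $n\ge3$ and indicate that $n=1,2$ are similar. Without local finiteness, and for shifted algebras, they construct a family of modules and conjecture that it accounts for the totally prime ones. The parametrization of all irreducible ones is left open.

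Our main result solves this classification problem for the EHA. Let $\cE_s$ be the EHA of shift $s\in\Z$, so that $\cE_0=\cE$. The combinatorial objects involved are \emph{flip classes} $\cC$, which are sets of dimer configurations connected by flips at a prescribed set of \emph{active} sites. When it is finite, the total \emph{curvature} of a class is an integer $\kappa(\cC)$ (see Definitions \ref{def:class} and \ref{def:curv} and Theorem \ref{thm:class}).

\begin{Theorem}\label{thm:A}
Let $\K$ be a field of characteristic zero, and suppose that none of the parameters $q_1,q_2,q_3$ is a root of unity. The isomorphism classes of irreducible calibrated $\cE_s$-modules are in explicit bijection with the pairs $(\cC,p)$, where $\cC$ is a flip class of finite curvature and $p\in1+z^{-1}\K[z^{-1}]$ has degree $s+\kappa(\cC)$ in $z^{-1}$ and no active root. Every such module has simple spectrum, with eigenbasis indexed by $\cC$.
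\end{Theorem}

This is the counterpart for the EHA of the classifications of Nazarov--Tarasov \cite{NT} for Yangians and of Suzuki--Vazirani \cite{SuV} for DAHAs. The same construction enlarges the family of \cite{BW} and decides when $\widetilde W_\lambda$ admits lowering operators (see Corollary \ref{cor:cyclic} and Theorem \ref{thm:murn}). A \emph{twist} of an $\cE^+$-module is obtained by adding scalars to the $P_{0,\ell}$.

\begin{Theorem}\label{thm:B}
The locally finite flip classes with a least element index graded, cyclic, mutually non-isomorphic $\cE^+$-modules with simple spectrum. Up to twist, each $\widetilde W_\lambda$ is one of them and is an $\cE^+$-subquotient of the MacMahon module. If $\lambda$ has $d$ corners, then some twist of $\widetilde W_\lambda$ extends to $\cE_s$ if and only if $s\ge d$. For $s=d$ the extension is unique and irreducible. In particular, only $\widetilde W_\varnothing$ extends to $\cE$.
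\end{Theorem}

To identify $\widetilde W_\lambda$, we evaluate the sums in its Pieri rule (see Theorem \ref{thm:pieri}).

\begin{Theorem}
For all $\lambda$ and $r$, the coefficient of $\MacD_S$ in $e_r^\bullet\MacD_T$ is an explicit non-zero product whenever $S$ is obtained from $T$ by raising $r$ distinct labels by one.
\end{Theorem}

One might hope to classify all cyclic $\cE^+$-modules with simple spectrum by their spectra as well. This is impossible: Example \ref{ex:moduli} gives a one-parameter family with constant spectrum. We do not treat roots of unity, or $\mathfrak{gl}_n$ for $n\ge2$.

Section \ref{sec:defs} introduces the combinatorics and the algebras. Section \ref{sec:construct} constructs the modules, and Section \ref{sec:class} proves that there are no others. Sections \ref{sec:pieri} and \ref{sec:murn} concern $\widetilde W_\lambda$. Reading the action off the poles of the weights is a method of \cite{FJMM,JM,FM}, and fixing the coefficients by commuting squares appears in \cite{GGS,FM}. We also use heaps (see \cite{St}) and height functions \cite{Th}. The main new steps are Theorem \ref{thm:thin} and Proposition \ref{prop:dimers}.

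\section{Definitions and notation}\label{sec:defs}

Throughout, $\K$ has characteristic zero, and $q_1,q_2,q_3\in\K^\times$ are not roots of unity and satisfy $q_1q_2q_3=1$. The \emph{standard case} is $\K=\mathbb Q(q,t)$ with $(q_1,q_2,q_3)=(q,t,q^{-1}t^{-1})$.

\subsection{Combinatorics of flips}

Let $Q$ be the quiver with vertex set $\K^\times$ and an arrow $x\to q_ix$ of \emph{type} $i$ for every $x$ and $i$. Arrows of different types are distinct even if $q_i=q_j$. There are no loops and no oriented $2$-cycles. Two vertices are \emph{distant} if they are distinct and no arrow joins them.

A \emph{triangle} is an oriented $3$-cycle whose arrows have three different types. Each arrow lies in two triangles. Every oriented $3$-cycle has the same vertices as a triangle, because $q_i^3\ne1$, and $q_i^2q_j=1$ forces $q_i$ to equal the third parameter.

\begin{Definition}
A \emph{matching} is a set $M$ of arrows containing at most one arrow of each triangle. Let $m_M(x)$ be the number of arrows of $M$ incident to $x$. A vertex $x$ is \emph{addable} if $M$ contains the three arrows entering $x$, and \emph{removable} if $M$ contains the three arrows leaving $x$. In either case, the \emph{flip} at $x$ exchanges these two triples. If $x$ is addable, we write $M^x$ for the result.
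\end{Definition}

A triangle through $x$ has one arrow in each triple, so a flip produces a matching. Flips at distant vertices involve disjoint sets of arrows and commute. In the standard case the components of $Q$ are triangular lattices, and a matching is a partial dimer cover of the dual honeycomb graph.

\begin{Lemma}\label{lem:flip}
Let $M$ be a matching.
\begin{enumerate}
\item[(a)] We have $m_M(x)\le3$, with equality if and only if $x$ is addable or removable.
\item[(b)] Distinct addable vertices are distant, and so are distinct removable vertices.
\item[(c)] If $y$ is addable for $M^x$, then either $x\to y$ or $x,y$ are distant.
\item[(d)] If $q_i\ne q_j$, then $x$, $q_ix$, $q_iq_jx$ cannot be added in succession.
\end{enumerate}
\end{Lemma}

\begin{proof}
An arrow entering $x$ and an arrow of another type leaving $x$ lie in a common triangle. This gives (a). It also shows that no arrow of $M$ leaves an addable vertex or enters a removable one, which gives (b) and shows that $y\ne x$ in (c).

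If $y\to x$, complete this arrow to a triangle $y\to x\to w\to y$. Then $M^x$ contains $x\to w$, hence not $w\to y$. This proves (c). Similarly, $M^x$ does not contain the arrow $q_jx\to q_iq_jx$ of type $i$. The flip at $q_ix$ does not affect that arrow, which proves (d).
\end{proof}

Suppose $M$ is obtained from $M_0$ by flips, and let $n_M(x)$ be the net number of additions at $x$. The indicator functions of the two matchings satisfy
\begin{equation}\label{eq:height}
1_M(u\to v)-1_{M_0}(u\to v)=n_M(u)-n_M(v).
\end{equation}
Every component of $Q$ is infinite, so \eqref{eq:height} determines the finitely supported function $n_M$. Thus $M$ and $n_M$ determine each other, and $N=M^x$ if and only if $n_N=n_M+\delta_x$.

\begin{Definition}\label{def:class}
For a non-empty set $\cC$ of matchings, let $\Gamma(\cC)$ be the directed graph on $\cC$ with an edge labeled $x$ from $M$ to $M^x$ whenever both lie in $\cC$. The labels that occur are \emph{active}. We call $\cC$ a \emph{flip class} if
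\begin{itemize}
\item $\Gamma(\cC)$ is connected,
\item $\cC$ is closed under all flips at active vertices, and
\item every arrow of every $M\in\cC$ has an active endpoint.
\end{itemize}
It is \emph{locally finite} if every vertex of $\Gamma(\cC)$ has finite degree.
\end{Definition}

Any matching $M$ and any set $\Sigma\subset\K^\times$ \emph{generate} a flip class: take everything reachable from $M$ by flips in $\Sigma$, and discard the arrows that never change. Every flip class arises in this way.

\begin{Definition}\label{def:curv}
The \emph{curvature} of $M\in\cC$ at $x$ is
\[
\kappa_M(x)=\begin{cases}m_M(x)-2,&x\text{ active},\\ m_M(x)-\max_{N\in\cC}m_N(x),&\text{otherwise}.\end{cases}
\]
The class has \emph{finite curvature} if $\kappa_M$ is finitely supported. We then set $\kappa(\cC)=\sum_x\kappa_M(x)$.
\end{Definition}

Neither notion depends on $M$, since
\begin{equation}\label{eq:dk}
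\kappa_{M^x}-\kappa_M=m_{M^x}-m_M=\sum_{i}\bigl(\delta_{q_ix}-\delta_{q_i^{-1}x}\bigr).
\end{equation}
By Lemma \ref{lem:flip}(a), $\kappa_M(x)\le1$, with equality exactly when $x$ labels an edge at $M$. So finite curvature implies local finiteness. Plane partitions give the basic example (see Section \ref{sec:pp}). The next example is of a different kind.

\begin{Example}
In the standard case, let $\Sigma$ consist of the nine vertices of the cycle
\[
1,\ q,\ q^2,\ q^3t,\ q^3t^2,\ q^3t^3,\ q^2t^3,\ qt^2,\ t,
\]
and let $M$ be the set of arrows entering $\Sigma$ from outside. The nine arrows of the cycle are the only arrows inside $\Sigma$, and they form the Hasse diagram of a poset. By \eqref{eq:height}, the class generated by $(M,\Sigma)$ is the lattice of order ideals of this poset. It has finite curvature. The cycle has six ascents and three descents, so the poset has no rank function. Hence this lattice is not an interval in the lattice of plane partitions.
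\end{Example}

Call a directed graph with edge labels in $\K^\times$ \emph{square closed} if any two distinct edges $u\xrightarrow{x}u'$, $u\xrightarrow{y}u''$ have distant labels and extend to a square by edges $u'\xrightarrow{y}w$, $u''\xrightarrow{x}w$. By Lemma \ref{lem:flip}(b), $\Gamma(\cC)$ and its reverse are square closed. Two directed paths are \emph{equivalent} if they are related by repeatedly replacing two sides of such a square by the other two.

\begin{Lemma}\label{lem:square}
In a square closed graph, two directed paths with the same source and the same multiset of labels are equivalent. If the graph is connected, then any two vertices have a common upper bound.
\end{Lemma}

\begin{proof}
Take an edge labeled $x$ and a directed path $\gamma$ with the same source. Complete squares to transport the edge along $\gamma$ until $\gamma$ uses the label $x$ or ends. In the first case, $\gamma$ is equivalent to a path beginning with the given edge. In the second, the same holds for $\gamma$ followed by an edge labeled $x$. The first assertion follows by induction on length, and the second by induction on the distance between the two vertices.
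\end{proof}

\subsection{Shifted elliptic Hall algebras}

Set $g(z,w)=\prod_i(z-q_iw)$, $\beta_\ell=\prod_i(q_i^\ell-1)$ and $\delta(z)=\sum_{k\in\Z}z^k$. Note that $\beta_\ell\ne0$ for $\ell\ne0$.

\begin{Definition}
For $s\in\Z$, the algebra $\cE_s$ is generated by $\se_k,\sff_k$ ($k\in\Z$), commuting elements $\sh_\ell$ ($\ell\ne0$), and an invertible central element $C$. Put $\se(z)=\sum\se_kz^{-k}$, $\sff(z)=\sum\sff_kz^{-k}$ and
\[
\psi^+(z)=\exp\Bigl(\sum_{\ell>0}\frac{\beta_\ell\sh_\ell}{\ell}z^{-\ell}\Bigr),\qquad
\psi^-(z)=Cz^{-s}\exp\Bigl(\sum_{\ell<0}\frac{\beta_\ell\sh_\ell}{|\ell|}z^{-\ell}\Bigr).
\]
The relations are
\begin{gather*}
[\sh_\ell,\se_k]=\se_{k+\ell},\qquad[\sh_\ell,\sff_k]=-\sff_{k+\ell},\qquad[\se(z),\sff(w)]=\delta(z/w)\bigl(\psi^+(z)-\psi^-(z)\bigr),\\
g(z,w)\se(z)\se(w)=-g(w,z)\se(w)\se(z),\qquad g(w,z)\sff(z)\sff(w)=-g(z,w)\sff(w)\sff(z),\\
[\se_0,[\se_1,\se_{-1}]]=[\sff_0,[\sff_1,\sff_{-1}]]=0.
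\end{gather*}
The algebra $\cE^+$ is generated by the $\se_k$ and $\sh_\ell$, subject to the relations involving only them. A module is \emph{calibrated} if the $\sh_\ell$, together with $C$ when present, are simultaneously diagonalizable over $\K$. The joint eigenspaces are its \emph{weight spaces}.
\end{Definition}

Up to normalization of the generators, $\cE_0$ is the EHA with the central element in the direction of the $P_{0,\ell}$ set to $1$, so that the $P_{0,\ell}$ commute. See \cite{S}, \cite[Section 2.1]{FJMM} and \cite[Section 2.1]{GGS2}, and \cite{NW} for shifts. In the standard case, $\cE^+$ is the positive EHA of \cite{SV,BW}, with $P_{0,\ell}=(q^\ell-1)\sh_\ell$ and $P_{1,0}=q\se_0$. A \emph{twist} is the pullback by an automorphism $\sh_\ell\mapsto\sh_\ell+c_\ell$, $\se_k\mapsto\se_k$ of $\cE^+$.

We will constantly use the rational function
\[
\phi_x(z)=-\frac{g(x,z)}{g(z,x)}=\prod_i\frac{1-q_i^{-1}x/z}{1-q_ix/z}.
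\]
It satisfies $\phi_x(x)=-1$, and $\phi_x(y)\phi_y(x)=1$ for distant $x,y$. Adding $x^\ell$ to every $\sh_\ell$ multiplies $\psi^+$ and $\psi^-$ by the expansions of $\phi_x$ at $\infty$ and $0$. A finitely supported function $n\colon\K^\times\to\Z$ is determined by its power sums $\sum_xn(x)x^\ell$, and hence by $\phi^n:=\prod_x\phi_x^{n(x)}$.

\section{EHA representations from flip classes}\label{sec:construct}

\subsection{Local relations}

We first rewrite the defining relations in terms of $Q$. For a rational function $\psi$, put $r_x(\psi)=\operatorname{Res}_{z=x}\psi(z)\,dz/z$. From now on, ``pole'' means a pole other than $0$.

\begin{Lemma}\label{lem:local}
On a calibrated $\cE_s$-module $V$ we have $\se_k=\sum_xx^kE_x$ and $\sff_k=\sum_xx^kF_x$, for operators $E_x,F_x$ of which almost all kill any given vector. On each weight space, $\psi^\pm$ are the two expansions of one rational function $\psi$, whose poles are simple and lie in $\K^\times$. Writing $V_\psi$ for this weight space, we have
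\begin{gather}
E_xV_\psi\subset V_{\phi_x\psi},\qquad F_xV_\psi\subset V_{\psi/\phi_x},\qquad[E_x,F_y]=\delta_{x,y}\,r_x(\psi)\text{ on }V_\psi,\label{eq:EF}\\
E_xE_y=F_yF_x=0\quad\text{if }x=y\text{ or }x\to y,\label{eq:zero}\\
E_xE_y=\phi_y(x)E_yE_x,\quad F_yF_x=\phi_y(x)F_xF_y\quad\text{if }x,y\text{ are distant}.\label{eq:swap}
\end{gather}
Conversely, these properties imply all the defining relations except the cubic ones. For calibrated $\cE^+$-modules the statements about the $E_x$ alone hold, with $E_x$ adding $x^\ell$ to the eigenvalue of $\sh_\ell$.
\end{Lemma}

\begin{proof}
Consider the blocks $B_k$ of the $\se_k$ between two weight spaces, and let $d_\ell$ be the difference of the two eigenvalues of $\sh_\ell$. Then $B_{k+\ell}=d_\ell B_k$. If some block is non-zero, then $x=d_1\ne0$, $B_k=x^kB_0$ and $d_\ell=x^\ell$. This defines $E_x$, and $F_x$ is defined likewise.

The functions $(k,m)\mapsto x^ky^m$ are linearly independent. So the quadratic relation for $\se$ says that $g(x,y)E_xE_y=-g(y,x)E_yE_x$ for all $x,y$. Together with its analogue for $\sff$, this is \eqref{eq:zero} and \eqref{eq:swap}.

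Since $[\se_k,\sff_m]$ depends only on $k+m$, we get $[E_x,F_y]=0$ for $x\ne y$. What remains of the mixed relation is $\sum_x\delta(x/z)[E_x,F_x]=\psi^+(z)-\psi^-(z)$. On a weight space, the $[E_x,F_x]$ are therefore scalars $r_x$, almost all zero. Subtract from $\psi^\pm$ the corresponding expansions of $\sum_xr_x/(1-x/z)$. The two results are equal, so they form a Laurent polynomial. This gives $\psi$, with $r_x=r_x(\psi)$. Each step is reversible.
\end{proof}

\begin{Lemma}\label{lem:cubic}
Given the relations of Lemma \ref{lem:local}, the cubic relation for $\se$ holds if and only if every triangle $x\to y\to w\to x$, with arrows of types $i,j,k$ in this order, satisfies
\begin{equation}\label{eq:wheel}
c_{ij}E_wE_yE_x+c_{jk}E_xE_wE_y+c_{ki}E_yE_xE_w=0,\qquad c_{ij}=(q_i-q_j)\bigl(1+q_i^{-1}q_j^{-1}\bigr).
\end{equation}
The same holds for $\sff$ with the products reversed. We have $c_{ij}=0$ if and only if $q_i=q_j$.
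\end{Lemma}

\begin{proof}
Expanding gives
\[
[\se_0,[\se_1,\se_{-1}]]=\sum_{x,y,w}\Bigl(\frac yw-\frac wy-\frac xy+\frac yx\Bigr)E_xE_yE_w.
\]
Different multisets $\{x,y,w\}$ shift weights differently, so we treat them separately. A product with a repeated index vanishes by \eqref{eq:zero} and \eqref{eq:swap}. For the vertices of a triangle, three of the six products vanish and the others give \eqref{eq:wheel}. It remains to show that three distinct vertices spanning no oriented cycle contribute zero.

Put $\omega(x,y)=g(y,x)/(y-x)^3$. This vanishes exactly when $x\to y$, and $\omega(x,y)/\omega(y,x)=\phi_y(x)$ for distant $x,y$. The product $E_xE_yE_w$ vanishes if some arrow points from an earlier index to a later one. The only case not immediate from \eqref{eq:zero} is $x\to w$. There, by acyclicity, $y$ is distant from $x$ or from $w$, and can be moved aside. The remaining orderings are the linear extensions of a poset, so they are connected by exchanges of consecutive distant indices. Hence there is one operator $X$ with $E_xE_yE_w=\omega(x,y)\omega(x,w)\omega(y,w)X$ for all six orderings. The contribution is $X$ times the cyclic sum of
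\begin{equation}\label{eq:term}
\Bigl(\frac yw-\frac wy\Bigr)\bigl(\omega(y,w)-\omega(w,y)\bigr)\bigl(\omega(x,y)\omega(x,w)-\omega(y,x)\omega(w,x)\bigr).
\end{equation}
Let $a=\frac{y+w}{y-w}$, $b=\frac{w+x}{w-x}$, $c=\frac{x+y}{x-y}$, so that $ab+bc+ca=-1$. Then $\omega(x,y)=\prod_i\frac{q_i+1+(q_i-1)c}2$. This cubic in $c$ equals $1$ at $c=\pm1$, so it has the form $1+(c^2-1)(A+Bc)$. The first two factors of \eqref{eq:term} multiply to $8Ba^2$. The third is
\[
2B(c-b)\bigl(b^2+bc+c^2-1+A(b^2-1)(c^2-1)\bigr)=2B(c^2-b^2)\bigl(a+b+c+A(a+b)(b+c)(c+a)\bigr).
\]
The last bracket is symmetric, and the cyclic sum of $a^2(c^2-b^2)$ is zero. Reversing all products gives the statement for $\sff$.
\end{proof}

\subsection{The modules $W(\cC)$ and $L(\cC,p)$}

Let $\cC$ be a locally finite flip class. Fix $M_0\in\cC$ and a total order $\prec$ on $\K^\times$. For an edge from $M$ to $M^x$, set
\[
a(M,x)=\prod_{y\prec x,\ y\text{ distant from }x}\phi_y(x)^{n_M(y)}\ne0.
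\]

\begin{Definition}
Let $W(\cC)$ have basis $(v_M)_{M\in\cC}$. Set $\sh_\ell v_M=\sum_xn_M(x)x^\ell v_M$. Set $E_xv_M=a(M,x)v_{M^x}$ for each edge of $\Gamma(\cC)$, and $E_xv_M=0$ otherwise.

Suppose that $\cC$ has finite curvature and $p\in1+z^{-1}\K[z^{-1}]$. Let $L(\cC,p)$ be the same space with the same $E_x$, but give $v_M$ the weight
\[
\psi_M=p(z)\prod_x(1-x/z)^{-\kappa_M(x)}.
\]
Set $F_xv_{M^x}=b(M,x)v_M$ for each edge, where $b(M,x)=-r_x(\psi_M)/a(M,x)$. All other matrix entries of $F_x$ are zero.
\end{Definition}

\begin{Theorem}\label{thm:exist}
The space $W(\cC)$ is an $\cE^+$-module with simple spectrum. The space $L(\cC,p)$ is an $\cE_s$-module for $s=\deg p-\kappa(\cC)$, and it restricts to a twist of $W(\cC)$. It is irreducible if and only if $p$ has no active root.
\end{Theorem}

\begin{proof}
By \eqref{eq:dk}, $\psi_{M^x}=\phi_x\psi_M$. So the operators shift weights correctly, and the weights are distinct because the $n_M$ are. Relation \eqref{eq:zero} follows from Lemma \ref{lem:flip}(c). By Lemma \ref{lem:flip}(d), each term of \eqref{eq:wheel} and of its reverse vanishes.

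On a square with source $M$ and labels $x,y$, the definitions give
\begin{gather*}
a(M,y)a(M^y,x)=\phi_y(x)a(M,x)a(M^x,y),\\
r_x(\psi_{M^y})=\phi_y(x)r_x(\psi_M),\qquad r_y(\psi_{M^x})=\phi_x(y)r_y(\psi_M).
\end{gather*}
It follows that
\[
b(M,y)b(M^y,x)=\phi_y(x)b(M,x)b(M^x,y),\qquad a(M,x)b(M,y)=a(M^y,x)b(M^x,y).
\]
Every non-zero term in \eqref{eq:swap} lies on a square. So does every non-zero term in $[E_x,F_y]$ for $x\ne y$, by Lemma \ref{lem:flip}(b). Hence these relations hold. Next, $[E_x,F_x]v_M=r_x(\psi_M)v_M$ holds by definition if an edge labeled $x$ leaves $M$. It follows from $\phi_x(x)=-1$ if such an edge enters $M$. Otherwise $\kappa_M(x)\le0$ and both sides vanish. Lemmas \ref{lem:local} and \ref{lem:cubic} now give both actions.

Submodules are spanned by basis vectors. If $p$ has no active root, then every $b(M,x)$ is non-zero, and connectedness gives irreducibility. If $p(x)=0$ with $x$ active, then $F_x=0$. The span of the $v_M$ with $n_M(x)\ge c$ is then a proper non-zero submodule for a suitable $c$.
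\end{proof}

\begin{Corollary}\label{cor:cyclic}
The class $\cC$ is determined by the isomorphism class of any twist of $W(\cC)$. The submodules of $W(\cC)$ are the spans of the upper sets of $\Gamma(\cC)$. If $M_0$ is a least element, then $W(\cC)$ is $\Z_{\ge0}$-graded by $\sum_xn_M(x)$ and is generated by $v_{M_0}$.
\end{Corollary}

\begin{proof}
The module determines the labeled graph $\Gamma(\cC)$. Consider an arrow with an active endpoint $x$. Whether it belongs to $M$ is known at the source of any edge labeled $x$, and hence everywhere by \eqref{eq:height}. No other arrows occur. The remaining assertions hold because the spectrum is simple and every $a(M,x)$ is non-zero.
\end{proof}

\subsection{Uniqueness}

The labeled graph determines the action. In particular, the choices made above do not matter up to twist.

\begin{Lemma}\label{lem:rigid}
Let $V$ be an $\cE^+$-module with a weight basis $(u_M)_{M\in\cC}$. Suppose $E_xu_M$ is a non-zero multiple of $u_{M^x}$ for each edge of $\Gamma(\cC)$, and is zero otherwise. Then $V$ is isomorphic to a twist of $W(\cC)$.
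\end{Lemma}

\begin{proof}
Attach to each edge the ratio of its coefficient in $V$ to its coefficient in $W(\cC)$. By \eqref{eq:swap} and Lemma \ref{lem:square}, the product $\rho(M,N)$ of these ratios along a directed path from $M$ to $N$ does not depend on the path. Put $\rho(M)=\rho(M_0,N)/\rho(M,N)$, where $N$ is a common upper bound of $M_0$ and $M$. Two choices of $N$ have a common upper bound, so this is well defined. The map $v_M\mapsto\rho(M)u_M$ intertwines the $E_x$. By connectedness, it intertwines the $\sh_\ell$ up to additive scalars.
\end{proof}

\begin{Proposition}\label{prop:ext}
Let $\cC$ be a locally finite flip class. If a twist of $W(\cC)$ extends to an $\cE_s$-module, then $\cC$ has finite curvature and the extension is $L(\cC,p)$ for a unique $p$, of degree $s+\kappa(\cC)$.
\end{Proposition}

\begin{proof}
The central element preserves the lines $\K v_M$, so the extension is calibrated. Let $\psi_M$ be the weight of $v_M$. Let $D_M(x)$ be its order of pole at $x$, counted negatively at a zero. Then $D_M(x)\le1$. If $x$ is not active, then $E_x=0$, so $D_M(x)\le0$ by \eqref{eq:EF}.

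By \eqref{eq:dk}, $D_M(x)-\kappa_M(x)$ is independent of $M$. Choosing $M$ to maximize $m_M(x)$ shows that this difference is at most $0$. So $\kappa_M$ is negative only at zeros of $\psi_M$. It is positive at finitely many points by local finiteness. Thus the curvature is finite. The function $p=\psi_M\prod_x(1-x/z)^{\kappa_M(x)}$ is independent of $M$, has no poles, and equals $1$ at $\infty$. It is therefore a polynomial in $z^{-1}$, and its order at $0$ gives its degree.

Finally, weights force $F_xv_N$ to vanish unless $N=M^x$ for some $M\in\cC$. In that case it is a multiple of $v_M$, and \eqref{eq:EF} applied to $v_M$ determines the coefficient.
\end{proof}

\section{Flip classes from calibrated representations}\label{sec:class}

Let $V$ be an irreducible calibrated $\cE_s$-module. Weights have no double poles, so for an arrow $x\to y$ we have
\begin{equation}\label{eq:block}
E_xV_\psi=0\ \text{ if $y$ is a pole of }\psi,\qquad F_yV_\psi=0\ \text{ if $x$ is a pole of }\psi.
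\end{equation}

\subsection{Simplicity of the spectrum}

The module $V$ need not have a lowest weight. We get around this by using finitely many vertices at a time. For finite $\Sigma\subset\K^\times$, let $\cA_\Sigma$ be the unital algebra of operators on $V$ generated by the weight projections and by $E_x,F_x$ for $x\in\Sigma$.

\begin{Lemma}\label{lem:finite}
For every $v\in V_\psi$, the space $\cA_\Sigma v$ is finite-dimensional.
\end{Lemma}

\begin{proof}
By \eqref{eq:EF}, it is spanned by vectors $E_{x_1}\cdots E_{x_a}F_{y_1}\cdots F_{y_b}v$. So it suffices to show that $\psi\phi^n$ is a weight for only finitely many $n\in\Z^\Sigma$. The divisor of $\phi^n$ has degree zero and is supported on the finite set $\bigcup_iq_i^{\pm1}\Sigma$. If $\psi\phi^n$ is a weight, the pole orders of $\phi^n$ are bounded in terms of $\psi$. This leaves finitely many divisors, and the divisor determines $n$.
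\end{proof}

\begin{Lemma}\label{lem:small}
Let $U$ be a finite-dimensional simple $\cA_\Sigma$-subquotient of $V$. Then its non-zero weight spaces are lines. Moreover, for a weight vector $u\in U$ and $x\in\Sigma$,
\begin{enumerate}
\item[(i)] if $F_xu\ne0$, then $E_xF_xu$ is a non-zero multiple of $u$;
\item[(ii)] if $E_xu\ne0$, then $F_xu=0$ and $x$ is a pole of the weight of $u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All indices lie in $\Sigma$. By finite-dimensionality, some weight vector $u_0\ne0$ is killed by every $F_x$. Then $U$ is spanned by \emph{monomials}, meaning non-zero vectors $cE_{x_d}\cdots E_{x_1}u_0$ with $c\in\K$. The weight of a monomial determines its multiset of indices, and in particular its degree $d$. No monomial of positive degree is killed by every $F_x$, since it would generate a proper submodule.

We prove (i) and (ii) for monomials by induction on degree, adding to (i) the assertion that $F_xu$ is a monomial. Note that (ii) makes $F_xE_xu$ a non-zero multiple of $u$. It also implies
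\begin{enumerate}
\item[(iii)] if $x\ne y$ and $E_xu,E_yu\ne0$, then $x,y$ are distant and $E_xE_yu\ne0$.
\end{enumerate}
Indeed, they are distant by \eqref{eq:block}, and $F_yE_xE_yu=E_xF_yE_yu\ne0$.

Statement (i) is vacuous in degree zero. Otherwise write $u=E_yu'$. If $y=x$, apply (ii) to $u'$. If $y\ne x$, then $F_xu=E_yu''$ with $u''=F_xu'$. By induction, $u''$ is a monomial and $E_xu''$ is a non-zero multiple of $u'$. By (iii) for $u''$, the vertices $x,y$ are distant. So $E_xF_xu=E_xE_yu''$ is a non-zero multiple of $u$.

For (ii), statement (i) and $E_x^2=0$ give $F_xu=0$. Choose $y$ with $F_yE_xu\ne0$. If $y=x$, then $x$ is a pole by \eqref{eq:EF}. Otherwise the monomial $u'=F_yu$ satisfies $E_xu'\ne0$ and $E_yu'\ne0$. By induction, $x$ is a pole of the weight of $u'$ and is distant from $y$. It therefore remains a pole after multiplication by $\phi_y$. This completes the induction.

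By (iii) and \eqref{eq:swap}, the lines spanned by monomials form a square closed graph under the $E_x$. By Lemma \ref{lem:square}, monomials of equal weight are proportional.
\end{proof}

\begin{Theorem}\label{thm:thin}
The non-zero weight spaces of $V$ are lines. We have $E_xV_\psi\ne0$ if and only if $F_xV_{\phi_x\psi}\ne0$, and in that case $x$ is a pole of $\psi$.
\end{Theorem}

\begin{proof}
The module $V$ is simple over $\cA=\bigcup_\Sigma\cA_\Sigma$. Hence a non-zero $V_\psi$ is simple over the algebra $\mathcal B$ of operators induced on it by $1_\psi\cA1_\psi$, where $1_\psi$ is the projection. Given $v\in V_\psi$ and finitely many elements of $\mathcal B$, choose $\Sigma$ so that they all come from $\cA_\Sigma$. By Lemmas \ref{lem:finite} and \ref{lem:small}, a composition series of $\cA_\Sigma v$ gives a complete flag in $\cA_\Sigma v\cap V_\psi$ that they preserve.

Suppose $[a,b]v\ne0$ for some $a,b\in\mathcal B$. By simplicity, $c[a,b]v=v$ for some $c\in\mathcal B$. But $c[a,b]$ is strictly triangular in a flag as above, a contradiction. So $\mathcal B$ is commutative. The flags also show that each element of $\mathcal B$ has an eigenvector, so by simplicity it is a scalar. Thus $\dim V_\psi=1$.

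Now let $v$ be a weight vector, and let $v'\ne0$ be $E_xv$ or $F_xv$. Choose $\Sigma\ni x$ with $v\in\cA_\Sigma v'$. Both vectors generate $\cA_\Sigma v$, so both survive in a simple quotient of it. Lemma \ref{lem:small}(i) and (ii), applied in this quotient, give the remaining assertions.
\end{proof}

\subsection{Recovering the matchings}

Let $\Gamma$ be the graph on the weights of $V$, with an edge labeled $x$ from $\psi$ to $\phi_x\psi$ whenever $E_xV_\psi\ne0$. It is connected and has the following properties.
\begin{enumerate}
\item[(G1)] The labels of the edges at $\psi$ are exactly the poles of $\psi$.
\item[(G2)] The graph $\Gamma$ and its reverse are square closed.
\item[(G3)] If a directed path has consecutive labels $x,y$, then either $x\to y$, or $x,y$ are distant and may be exchanged.
\item[(G4)] No directed path has labels $x,q_ix,q_iq_jx$ with $q_i\ne q_j$.
\end{enumerate}
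Property (G1) follows from Theorem \ref{thm:thin} and \eqref{eq:EF}. Property (G2) follows from \eqref{eq:block} as in (iii) above, with $E$ and $F$ exchanged for the reverse graph. Property (G3) restates \eqref{eq:zero} and \eqref{eq:swap}. If (G4) failed, then \eqref{eq:wheel} would give a second path from the same weight, beginning with another vertex of the triangle. This contradicts (G2).

\begin{Lemma}\label{lem:cyclic}
Along any directed path in $\Gamma$, the labels that belong to a given triangle follow the cyclic order of that triangle, one step at a time.
\end{Lemma}

\begin{proof}
Form the heap of the path. This is the partial order on its positions generated by $a<b$ whenever $a$ comes before $b$ and their labels are not distant. Positions with equal labels are comparable. By (G3), every linear extension is again a directed path. Every interval is consecutive in some linear extension. So if $b$ covers $a$, the label of $b$ divided by that of $a$ is one of $q_1,q_2,q_3$. Call this ratio the \emph{step}.

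We claim that every reordering of the steps of a saturated chain from $a$ to $b$ is realized by a saturated chain from $a$ to $b$. We use induction on the size of $[a,b]$. In a chain with at least three steps, two consecutive steps span a smaller interval and can be exchanged. So the claim holds for such chains.

It remains to treat $a\lessdot c\lessdot b$ with steps $q_i\ne q_j$. Let $k$ be the third index. By (G4), $[a,b]\ne\{a,c,b\}$, so some saturated chain from $a$ to $b$ avoids $c$. Its steps multiply to $q_k^{-1}$. Since $q_k$ is not a root of unity, one of them equals $q_i$ or $q_j$. If this chain had three or more steps, we could move a step $q_i$ to the front or a step $q_j$ to the end. The new chain would contain an element with the label of $c$ that covers $a$ or is covered by $b$. That element is comparable with $c$, so it is $c$. But the only saturated chain from $a$ to $b$ through $c$ has two steps. Hence our chain has two steps. As it avoids $c$, they are $q_j,q_i$. This proves the claim.

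Now let $x\to y\to w\to x$ be a triangle with arrows of types $i,j,k$. Let $a$ be a position labeled $x$, and let $b$ be the next position whose label lies in the triangle. Choose a saturated chain from $a$ to $b$.

If $b$ is labeled $w$, the steps multiply to $q_k^{-1}$, so one equals $q_i$ or $q_j$. Moving it to the front or the end, respectively, produces a label $y$ strictly between $a$ and $b$. If $b$ is labeled $x$, the steps multiply to $1$, so they are not all $q_j$. Moving a step $q_i$ to the front or a step $q_k$ to the end produces a label $y$ or $w$ strictly between them. Both cases contradict the choice of $b$. So $b$ is labeled $y$.
\end{proof}

\begin{Proposition}\label{prop:dimers}
There is a locally finite flip class $\cC$ with $\Gamma(\cC)\cong\Gamma$ as labeled graphs.
\end{Proposition}

\begin{proof}
Call the labels of $\Gamma$ active. Fix a weight $\psi_0$, and write each weight as $\psi=\psi_0\phi^{n_\psi}$. The function $n_\psi$ is supported on active vertices.

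Let $\tau$ be a triangle with an active vertex. Identify its vertices with $\Z/3$ so that its arrows add $1$, and put $N_\psi=\sum_{x\in\tau}n_\psi(x)$. To an edge with source $\psi$ and label $x\in\tau$, attach the residue $x-N_\psi\in\Z/3$. By Lemma \ref{lem:cyclic}, this residue is constant along a directed path. By (G2) and Lemma \ref{lem:square}, any two edges lie on two directed paths with the same endpoints, and these paths are equivalent. The first label from $\tau$ is then the same on both paths. So the residue is the same for all edges; call it $c_\tau$.

Define the \emph{pointer} of $\tau$ at $\psi$ to be the vertex $N_\psi+c_\tau$. An edge with label $x\in\tau$ moves the pointer from $x$ to the next vertex. Other edges leave it fixed.

For an arrow $u\to v$ with an active endpoint, put $u\to v$ in $M_\psi$ if the pointer of a triangle containing it is at $v$. For either of the two triangles, the indicator of this condition changes by $\delta_{x,u}-\delta_{x,v}$ along an edge labeled $x$. The two indicators agree at the source of an edge labeled $u$ or $v$, so they agree everywhere. Thus $M_\psi$ is a well-defined matching, and an edge labeled $x$ takes $M_\psi$ to $M_\psi^x$. In particular $n_{M_\psi}=n_\psi$. So the $M_\psi$ are distinct, and two of them can differ by a flip only at an active vertex.

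Let $x$ be active. By \eqref{eq:dk}, the pole order of $\psi$ at $x$ minus $m_{M_\psi}(x)$ is independent of $\psi$. It equals $1-3$ at the source of an edge labeled $x$. So if $M_\psi$ can be flipped at $x$, then $x$ is a pole of $\psi$, and by (G1) an edge of $\Gamma$ realizes this flip. Hence $\cC=\{M_\psi\}$ is a flip class with graph $\Gamma$. It is locally finite by (G1).
\end{proof}

We can now prove Theorem \ref{thm:A}.

\begin{Theorem}\label{thm:class}
Every irreducible calibrated $\cE_s$-module is isomorphic to $L(\cC,p)$ for a unique pair $(\cC,p)$. The pairs that occur are exactly those in which $\cC$ has finite curvature, $\deg p=s+\kappa(\cC)$, and $p$ has no active root.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:thin}, Proposition \ref{prop:dimers} and Lemma \ref{lem:rigid}, $V$ restricts to a twist of some $W(\cC)$. By Proposition \ref{prop:ext}, it is isomorphic to $L(\cC,p)$. Corollary \ref{cor:cyclic} recovers $\cC$, and then any weight recovers $p$. The second assertion is Theorem \ref{thm:exist}.
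\end{proof}

Without the lowering operators, the spectrum no longer determines the module.

\begin{Example}\label{ex:moduli}
In the standard case, take a triangle with vertices $x_i$, $i\in\Z/3$, where $x_i\to x_{i+1}$. On the space with basis $u,u_i,u_i',u''$, set
\[
E_{x_i}u=u_i,\qquad E_{x_{i+1}}u_i=u_i',\qquad E_{x_{i+2}}u_i'=\gamma_iu'',
\]
with all other entries zero. Put $\sh_\ell u=0$ and let $E_x$ shift weights as usual. By Lemmas \ref{lem:local} and \ref{lem:cubic}, this is an $\cE^+$-module exactly when $(\gamma_i)$ satisfies one non-trivial linear equation. Non-zero solutions give graded cyclic modules, all with the same simple spectrum. Two of them are isomorphic only if the solutions are proportional. So the isomorphism classes form a projective line.
\end{Example}

\section{Product Pieri rule for generalized Macdonald functions}\label{sec:pieri}

For the rest of the paper we are in the standard case.

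\subsection{Preliminaries}

The box in row $i$ and column $j$ has content $c=j-i$. Let $\lambda^{(\infty)}$ be the diagram $\lambda$ with an infinite row placed on top. Let $\Omega(\lambda)$ be the set of finitely supported labelings $T\colon\lambda^{(\infty)}\to\Z_{\ge0}$ that are \emph{column strict}, meaning weakly decreasing along rows and strictly decreasing down columns. For a column strict $T$ of any shape, put $y_a=q^{T(a)}t^{c(a)}$. Write $a<_Tb$ if $T(a)>T(b)$, or if $T(a)=T(b)$ and $a$ lies in an earlier column.

By \cite[Lemma 4.14 and Theorem 4.17]{BW}, the module $\widetilde W_\lambda$ has a basis $(\MacD_T)_{T\in\Omega(\lambda)}$ on which
\begin{equation}\label{eq:BW}
\se_0=e_1^\bullet,\qquad P_{0,\ell}\MacD_T=\sum_a\bigl(y_a^\ell-t^{\ell c(a)}\bigr)\MacD_T.
\end{equation}
Here $\MacD_T$ is the limit of symmetric vector-valued polynomials $P_T$ of shape $(n-|\lambda|,\lambda)$, and $e_r^\bullet$ is the limit of multiplication by $e_r(X_1,\dots,X_n)$.

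We recall the facts we need about a fixed shape $\mu$ with $n$ boxes. The DAHA generators satisfy $X_{i+1}=tT_i^{-1}X_iT_i^{-1}$, and $T_iX_j=X_jT_i$ for $j\ne i,i+1$. Let $\epsilon$ be the Hecke idempotent with $T_i\epsilon=\epsilon T_i=\epsilon$, and put $\gamma=X_nT_{n-1}\cdots T_1$.

The DAHA module of shape $\mu$ has a basis $\mathbf F_\tau$. The index $\tau$ consists of a labeling $T$, weakly decreasing along rows and columns, and an \emph{admissible} ordering of the boxes. Admissible means that each box precedes any right or lower neighbor with the same label. Let $\Psi$ move the first box to the end and raise its label by one.

For column strict $T$, let $\Inv(\tau)$ be the set of pairs $a<_Tb$ such that $b$ precedes $a$. Let $\tau_0$ be the ordering $<_T$ itself, and put
\[
\xi(u,v)=\frac{tu-v}{u-v},\qquad\eta_\tau=\prod_{(a,b)\in\Inv(\tau)}\xi(y_a,y_b).
\]
Then \cite[Corollary 4.5 and Lemma 5.4]{BW} give
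\begin{equation}\label{eq:facts}
P_T=\epsilon P_T=\sum_\tau\eta_\tau\mathbf F_\tau,\qquad
\epsilon\mathbf F_\tau=\prod_{(a,b)\in\Inv(\tau)}\xi(y_b,y_a)^{-1}\,\epsilon\mathbf F_{\tau_0},
\end{equation}
where $\tau$ ranges over the admissible orderings for $T$. If the labeling is not column strict, then $\epsilon\mathbf F_\tau=0$ \cite[Proposition 4.3]{BW}. Finally, $\gamma\mathbf F_\tau=t^{n-1+c(a)}\mathbf F_{\Psi\tau}$, where $a$ is the first box of $\tau$ \cite[Remark 3.5]{BW}.

Write $[m]!=\prod_{i=1}^m\frac{1-t^i}{1-t}$. For a column strict $T$ and an ordering $\sigma=(a_1,\dots,a_m)$ of some of the boxes, set $Z_T(\sigma)=\prod_{i<j}\xi(y_{a_j},y_{a_i})$. Boxes with equal labels form a horizontal strip. So the $y_a$ are distinct, and $y_b=ty_a$ exactly when $b$ is the right neighbor of $a$ and has the same label. Thus $Z_T(\sigma)=0$ exactly when such a $b$ precedes $a$. By \cite[III, (1.4)]{Mac},
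\begin{equation}\label{eq:HL}
\sum_\sigma Z_T(\sigma)=[m]!,
\end{equation}
where the sum is over all orderings of any given $m$ boxes.

\begin{Lemma}\label{lem:sym}
For column strict $T$ and admissible $\tau$, we have $\eta_\tau\,\epsilon\mathbf F_\tau=Z_T(\tau)P_T/[n]!$. In particular, $\eta_\tau\ne0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:facts}, $\eta_\tau\epsilon\mathbf F_\tau=Z_T(\tau)Z_T(\tau_0)^{-1}\epsilon\mathbf F_{\tau_0}$. Summing over $\tau$ and using \eqref{eq:HL} gives $P_T=[n]!\,Z_T(\tau_0)^{-1}\epsilon\mathbf F_{\tau_0}$.
\end{proof}

\begin{Lemma}\label{lem:er}
For $1\le r\le n$, we have $\epsilon\,e_r(X)\,\epsilon=t^{-r(n-r)-\binom r2}\frac{[n]!}{[r]!\,[n-r]!}\,\epsilon\gamma^r\epsilon$.
\end{Lemma}

\begin{proof}
The relation $T_iX_{i+1}=tX_iT_i^{-1}$ and induction on $r$ give $\gamma^r\epsilon=t^{\binom r2}X_{n-r+1}\cdots X_n\epsilon$. Let $X_I$ be a squarefree monomial with $i\in I$ and $i+1\notin I$. Replacing $i$ by $i+1$ multiplies $\epsilon X_I\epsilon$ by $t$. Summing over the $r$-subsets $I$ gives the result.
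\end{proof}

\begin{Remark}
This is \cite[Lemma 5.6]{BW} with one correction. The $t$-binomial coefficient appears there as $e_r(1,\dots,t^{n-1})$, which is larger by $t^{\binom r2}$. The same extra factor enters \cite[Theorem 5.7]{BW}.
\end{Remark}

\subsection{The product formula}

\begin{Theorem}\label{thm:pieri}
Let $T\in\Omega(\lambda)$ and $r\ge1$. Then $e_r^\bullet\MacD_T=\sum_S\mathfrak d^{(r)}_{S,T}\MacD_S$, summed over the $S\in\Omega(\lambda)$ obtained by raising $T$ by one on a set $B$ of $r$ boxes. With the $y_a$ computed from $T$,
\[
\mathfrak d^{(r)}_{S,T}=t^{\binom r2}\prod_{b\in B}\Biggl(t^{c(b)}\prod_{\substack{a\notin B\\ a<_Tb}}\frac{ty_a-y_b}{y_a-y_b}\prod_{\substack{a\notin B\\ a<_Sb}}\frac{y_a-qty_b}{y_a-qy_b}\Biggr)\ne0.
\]
The same formula holds for the polynomials $P_T$ of any finite shape.
\end{Theorem}

\begin{proof}
The products are finite and do not change when zeros are appended to the first row. So it suffices to treat a shape with $n\ge r$ boxes. Let $B_\tau$ be the set of the first $r$ boxes of $\tau$. Since $e_r(X)$ commutes with $\epsilon$, Lemma \ref{lem:er} and the formula for $\gamma\mathbf F_\tau$ give
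\[
e_r(X)P_T=t^{\binom r2}\frac{[n]!}{[r]!\,[n-r]!}\sum_\tau t^{\sum_{b\in B_\tau}c(b)}\,\eta_\tau\,\epsilon\mathbf F_{\Psi^r\tau}.
\]
Only column strict labelings $S$ survive. Fix one, with its set $B$.

The orderings that contribute are concatenations $\tau=(\sigma,\sigma')$ of an ordering of $B$ and an ordering of its complement. Since $S$ decreases weakly along rows, a left neighbor of a box of $B$ with the same $T$-label also lies in $B$. So $\tau$ is admissible exactly when $Z_T(\sigma)Z_T(\sigma')\ne0$.

Put $\tau'=\Psi^r\tau=(\sigma',\sigma)$. The orders $<_T$ and $<_S$ agree on $B$ and on its complement, and $\xi(qu,qv)=\xi(u,v)$. Hence, with all products taken over $a\notin B$ and $b\in B$,
\[
Z_S(\tau')=Z_T(\sigma)Z_T(\sigma')\prod_{a,b}\xi(qy_b,y_a),\qquad
\frac{\eta_\tau}{\eta_{\tau'}}=\frac{\prod_{a<_Tb}\xi(y_a,y_b)}{\prod_{b<_Sa}\xi(qy_b,y_a)}.
\]
Lemma \ref{lem:sym} for $\tau'$ now gives
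\[
\eta_\tau\,\epsilon\mathbf F_{\tau'}=\frac{Z_T(\sigma)Z_T(\sigma')}{[n]!}\prod_{a<_Tb}\xi(y_a,y_b)\prod_{a<_Sb}\xi(qy_b,y_a)\,P_S.
\]
By \eqref{eq:HL}, the sum of $Z_T(\sigma)Z_T(\sigma')$ is $[r]!\,[n-r]!$. This proves the formula.

If $ty_a=y_b$, then $a$ is the left neighbor of $b$ with the same $T$-label, so $a\in B$. If $y_a=qty_b$, then $a$ is the right neighbor of $b$ with the same $S$-label, so $b<_Sa$. Hence no factor vanishes.
\end{proof}

\section{Extensions of the Murnaghan-type representations}\label{sec:murn}

\subsection{Plane partitions}\label{sec:pp}

Give the cube $u=(i,j,k)\in\Z^3$ the \emph{color} $x(u)=q^{k-i}t^{j-i}$. The cubes of one color form a line parallel to $(1,1,1)$, and the three unit steps multiply the color by $q_3,q_2,q_1$.

Let $\pi$ be a plane partition, that is, a finite order ideal in $\Z_{>0}^3$. Let $H(x)$ be the least value of $i+j+k$ on the cubes of color $x$ in the upper set $\Z_{>0}^3\setminus\pi$. Along an arrow, $H$ changes by $1$ or by $-2$. The arrows with change $-2$ form a matching $M_\pi$. Its flips correspond to adding or removing a cube of $\pi$, and they take place at the color of that cube.

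For $\pi=\varnothing$ we have $m(1)=3$, and $m(x)=2$ for every other color $x$. So by \eqref{eq:dk},
\begin{equation}\label{eq:pp}
\psi^\circ_\pi:=\prod_{\text{colors }x}(1-x/z)^{2-m_{M_\pi}(x)}=\frac1{1-1/z}\prod_{u\in\pi}\phi_{x(u)}(z).
\end{equation}
The $M_\pi$ therefore form a flip class $\cC_{\rm pp}$ of curvature $1$. For generic $K$, the module $L(\cC_{\rm pp},1-K/z)$ is the MacMahon module of \cite{FJMM}.

For $T\in\Omega(\lambda)$, define
\[
\pi_T=\{(i,j,k)\mid(i,j)\in\lambda^{(\infty)},\ 1\le k\le T(i,j)+i-1\}.
\]
Let $T^{\min}$ be the least element of $\Omega(\lambda)$; it labels each box by the number of boxes below it. The map $T\mapsto\pi_T$ is a bijection onto the plane partitions that contain $\pi_{T^{\min}}$ and lie over $\lambda^{(\infty)}$. Raising $T$ at $b$ adds a cube of color $y_b$, which has non-negative $q$-exponent.

Let $O$ and $R$ be the sets of addable and removable boxes of $\lambda^{(\infty)}$. They lie in rows $i\ge2$ and have distinct contents, and $|R|=d(\lambda)$ is the number of corners of $\lambda$. A flip leaving the family $\{\pi_T\}$ either adds a cube $(i,j,1)$ with $(i,j)\in O$, or removes a maximal cube $(i,j,i-1)$ of $\pi_{T^{\min}}$ with $(i,j)\in R$. The colors of these cubes are
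\begin{equation}\label{eq:bad}
q^{1-i}t^{j-i}\ \text{ for }(i,j)\in O,\qquad q^{-1}t^{j-i}\ \text{ for }(i,j)\in R,
\end{equation}
and they have negative $q$-exponent.

Let $\cC_\lambda$ be the flip class generated by $M_{\pi_{T^{\min}}}$ and the colors with non-negative $q$-exponent. We have just shown that its elements are indexed by $\Omega(\lambda)$, with an edge labeled $y_b$ for each way of raising a box $b$.

\subsection{The curvature of $\cC_\lambda$}

Choose $N>\lambda_1$ so that $T$ vanishes beyond column $N$, and set
\begin{equation}\label{eq:cells}
\widehat\psi_T=\frac{1-q^{-1}t^{N-1}/z}{1-t^N/z}\prod_{b}\frac{(1-ty_b/z)(1-q^{-1}t^{-1}y_b/z)}{(1-y_b/z)(1-q^{-1}y_b/z)},
\end{equation}
where $b$ runs over the boxes in the first $N$ columns. Put $\psi_T=\widehat\psi_T\prod_{b\in R}(1-q^{-1}t^{c(b)}/z)$.

\begin{Proposition}\label{prop:curv}
If $M\in\cC_\lambda$ corresponds to $T$, then $\prod_x(1-x/z)^{-\kappa_M(x)}=\psi_T$. In particular, $\kappa(\cC_\lambda)=-d(\lambda)$.
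\end{Proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:compare}
\widehat\psi_T=\psi^\circ_{\pi_T}\prod_{(i,j)\in O}\bigl(1-q^{1-i}t^{j-i}/z\bigr)\prod_{(i,j)\in R}\bigl(1-q^{-i}t^{j-i}/z\bigr)^{-1}.
\end{equation}
If we allow negative labels, both sides make sense for any plane partition over the first $N$ columns of $\lambda^{(\infty)}$. Adding a cube of color $x$ multiplies both by $\phi_x$. For the empty plane partition we have $y_{(i,j)}=q_3^{i-1}q_2^{j-1}$. Equality then follows from the telescoping identity
\[
(1-q_2)(1-q_3)\sum_by_b=1-\sum_{b\text{ addable}}y_b+q_2q_3\sum_{b\text{ removable}}y_b
\]
for the diagram $(N,\lambda)$. This proves \eqref{eq:compare}.

The factors by which $\psi_T$ differs from $\psi^\circ_{\pi_T}$ involve only points with negative $q$-exponent. So by \eqref{eq:pp}, $\psi_T$ has pole order $\kappa_M(x)$ at every active $x$.

Now let $x$ be inactive. The pole order of $\psi_T$ at $x$ differs from $m_M(x)$ by a constant. We must therefore show that its maximum over $T$ is zero. By \eqref{eq:cells}, $\widehat\psi_T$ has no pole with $q$-exponent below $-1$. So the last product in \eqref{eq:compare} creates no poles. The inactive poles of $\psi^\circ_{\pi_T}$ are simple and lie in the list \eqref{eq:bad}, and those indexed by $O$ cancel in \eqref{eq:compare}. Thus the only possible inactive poles of $\widehat\psi_T$ are simple poles at $q^{-1}t^{c(b)}$ for $b\in R$. All of these occur for $T=T^{\min}$. Hence no $\psi_T$ has an inactive pole, and the maximum is zero at these $d(\lambda)$ points.

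For any other inactive $x$, take $N$ large, and take $T$ with all labels in the first $N$ columns at least $N$ and all other labels zero. Then \eqref{eq:cells} shows that $x$ is not a zero of $\psi_T$. So the maximum is again zero.

Finally, $\widehat\psi_T$ has equally many zeros and poles in $\K^\times$, which gives $\kappa(\cC_\lambda)=-|R|$.
\end{proof}

Together with Corollary \ref{cor:cyclic}, the next result proves Theorem \ref{thm:B}.

\begin{Theorem}\label{thm:murn}
Up to twist, $\widetilde W_\lambda$ is isomorphic to $W(\cC_\lambda)$ and to an $\cE^+$-subquotient of the MacMahon module. The extensions of its twists to $\cE_s$ are exactly the modules $L(\cC_\lambda,p)$ with $\deg p=s-d(\lambda)$. Thus an extension exists if and only if $s\ge d(\lambda)$.

For $s=d(\lambda)$ the extension is unique and irreducible. In it, $\MacD_T$ has weight $\psi_T$, and
\[
\sff_k\MacD_S=-\sum_{T}\frac{y_b^k\,r_{y_b}(\psi_T)}{\mathfrak d^{(1)}_{S,T}}\,\MacD_T.
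\]
Here $T\in\Omega(\lambda)$ is obtained from $S$ by lowering one box $b$, and $y_b=q^{T(b)}t^{c(b)}$.
\end{Theorem}

\begin{proof}
By \eqref{eq:BW}, raising $T$ at $b$ adds $y_b^\ell$ to the eigenvalue of $\sh_\ell$. So Theorem \ref{thm:pieri} for $r=1$ shows that $\widetilde W_\lambda$ satisfies the hypothesis of Lemma \ref{lem:rigid} for $\cC_\lambda$.

In $W(\cC_{\rm pp})$, the plane partitions containing $\pi_{T^{\min}}$ span a submodule. Its quotient by the span of those not lying over $\lambda^{(\infty)}$ satisfies the same hypothesis. This proves the first assertion.

The description of the extensions follows from Theorem \ref{thm:exist} and Propositions \ref{prop:ext} and \ref{prop:curv}. For $s=d(\lambda)$ we have $p=1$, so the extension is unique and irreducible. The formula for $\sff_k$ is \eqref{eq:EF} applied to $\MacD_T$.
\end{proof}

\end{document}
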